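\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exactly compact moving breathers with a dense set of velocities
in nonlinear discrete time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum walks with a norm dependent coin angle $\theta+\lambda S_n$ support compact bullets of
speed one. Slower breathers with superexponential tails have been found numerically at the flat
band point $\theta=\pi/2$. We construct slower breathers that have no tails at all. At the
Hadamard angle $\theta=\pi/4$ we give one in closed form for every rational velocity
$0<|v|<1/3$. These solutions all have the same norm and occupy at most six sites at a time.
At the flat band point, and at any other angle, a single arbitrarily small analytic correction
of the nonlinearity yields compact breathers of bounded width for all rational $|v|\le 1$.
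Conversely, we prove that for any analytic nonlinearity a compact solution has a rational
velocity, and that only finitely many velocities occur if both norm and width are bounded.
\end{abstract}

\maketitle

\textbf{A localized wave that moves through a lattice usually radiates, or at best carries rapidly
decaying tails. We show that a nonlinear discrete time quantum walk (DTQW) can transport a wave
that vanishes exactly outside a few sites, at any prescribed rational velocity in an interval.
The wave consists of two self-propelled objects, which are stopped and restarted by two bullets
bouncing between them. A second construction covers flat band walks with a slightly corrected
nonlinearity. Irrational velocities are impossible for such waves.}

\section{Introduction}

Discrete breathers are localized, time-periodic solutions of nonlinear lattice equations
\cite{FG}. Exact moving ones are rare, because they tend to resonate with small amplitude waves.
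In saturable discrete Schr\"odinger lattices the radiation disappears only at special parameter
values \cite{Melvin,Oxtoby}. Compact support is a still stronger demand. Continuum equations with
nonlinear dispersion have traveling compactons \cite{RH}, but in strongly nonlinear chains these
acquire doubly exponential tails \cite{AP,SK}.

Vakulchyk, Fistul, Zolotaryuk and Flach \cite{VFZF} approached the problem with a DTQW \cite{ADZ}
whose coin angle $\theta+\lambda S_n$ depends on the local norm $S_n$. They chose $\theta=\pi/2$,
where the linear bands are flat, and observed moving breathers with superexponential tails over a
range of velocities. Two of them, with $v=1/37$ and $v=1/3$, were refined by a Newton scheme. Their
only exact compact moving solutions were single-site bullets with $v=\pm1$. They left open whether
the breathers with apparently irrational velocities are exact.

Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite{MSSSS} studied the same map at the Hadamard angle
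$\theta=\pi/4$. They found bullets, a standing solution of period four, and an exactly solvable
collision of two equal bullets. They pointed out that the only solitons they could construct
explicitly have velocity $0$ or $\pm1$. Later work on nonlinear walks includes self-trapping
\cite{BD}, the stability of small standing bound states \cite{Maeda}, and solitons in a continuum
limit \cite{APR}. We know of no earlier compact solution of this map with $0<|v|<1$.

Here we obtain such solutions for a dense set of velocities. At $\theta=\pi/4$, with no change to
the nonlinearity, we construct a compact breather for every rational $|v|\le1/3$. For $v=1/3$ we
do so at a dense set of angles, which accumulates at the flat band point. At the flat band point
itself we reach all rational $|v|\le1$ after an arbitrarily small analytic correction of the
nonlinearity. We then prove that no other velocities are possible for compact solutions. None of
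the arguments uses numerical input. Section II defines the walk, Section III contains the
constructions and the converse, and Section IV concludes.

\section{The nonlinear quantum walk}

The wave function $\hat\psi_n(t)=(\psi_{+,n},\psi_{-,n})\in\mathbb C^2$ lives on the infinite chain
$n\in\mathbb Z$. As in Ref.~\cite{VFZF}, it evolves by
\begin{equation}
\begin{aligned}
\psi_{+,n+1}(t+1)&=\cos\theta_n\,\psi_{+,n}(t)+\sin\theta_n\,\psi_{-,n}(t),\\
\psi_{-,n-1}(t+1)&=-\sin\theta_n\,\psi_{+,n}(t)+\cos\theta_n\,\psi_{-,n}(t),
\end{aligned}
\label{map}
\end{equation}
where, unless stated otherwise,
\begin{equation}
\theta_n=\theta+\lambda S_n,\qquad S_n=|\psi_{+,n}|^2+|\psi_{-,n}|^2,\qquad\lambda\neq0.
\label{angle}
\end{equation}
The norm $S=\sum_nS_n$ is conserved. We write $\mathcal U$ for one time step and $\mathcal T$ for
the translation $(\mathcal T\hat\psi)_n=\hat\psi_{n+1}$.

We read Eq.~(\ref{map}) as a rule at each point $(n,t)$. The point receives the input
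$(a,b)=\hat\psi_n(t)$ and emits the output $[r,l]$ given by the two right-hand sides. Then $r$ is
the first input of $(n+1,t+1)$, and $l$ is the second input of $(n-1,t+1)$. Square brackets
around two amplitudes will always denote an output.

A \emph{compact breather} is a nonzero, finitely supported solution that satisfies
\begin{equation}
\hat\psi_{n+m}(t+T)=\hat\psi_n(t)
\label{periodic}
\end{equation}
for some integers $m$ and $T\ge1$. Its velocity is $v=m/T$. The reflection
$(\psi_{+,n},\psi_{-,n})\mapsto(\psi_{-,-n},-\psi_{+,-n})$ maps solutions to solutions and reverses
$v$. A solution has \emph{width at most $W$} if its support fits into $W$ consecutive sites at
every $t\ge0$.

Small amplitude waves obey $\cos\omega=\cos\theta\cos k$. The bands are flat at $\theta=\pi/2$. At
$\theta=\pi/4$ they are dispersive, with group velocities up to $1/\sqrt2$.

\section{Compact discrete breathers}

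\subsection{Pairs and bullets}

In this subsection and the next, $\theta=\pi/4$. Let $\kappa=\pi/(4\lambda)$ if $\lambda>0$ and
$\kappa=7\pi/(4|\lambda|)$ if $\lambda<0$, so that $\lambda\kappa\equiv\pi/4\pmod{2\pi}$. Put
$\hat\psi_n(t)=(-1)^t\sqrt\kappa\,\hat\varphi_n(t)$. Then $\hat\varphi$ obeys Eq.~(\ref{map}) with
the angle $(5+s)\pi/4$, where $s=|a|^2+|b|^2$ is the rescaled norm of the input. We need only five
nonzero values of $s$:
\begin{equation}
(a,b)\mapsto
\begin{cases}
[-b,\ a], & s=1,\\
[a-b,\ a+b]/\sqrt2, & s=2,\\
[a,\ b], & s=3,\\
[a+b,\ b-a]/\sqrt2, & s=4,\\
[b-a,\ -a-b]/\sqrt2, & s=6.
\end{cases}
\label{rules}
\end{equation}
An isolated amplitude of norm $3$ moves unchanged at unit speed. This is a bullet. An isolated
amplitude of norm $1$ is reflected at every step. Both solutions appear in Ref.~\cite{MSSSS}.

We call two amplitudes of norm $1$ emitted from the same point a \emph{pair}. If $(n,t)$ emits
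$[r,l]$ with $|r|=|l|=1$, both members are reflected at the points $(n\pm1,t+1)$. They meet again
at $(n,t+2)$, where
\begin{equation}
(-l,r)\mapsto[-l-r,\ r-l]/\sqrt2 .
\label{pair}
\end{equation}
The outcome depends on their relative phase. Let $|u|=1$.

A \emph{walking} pair has output $[u,u]$. Equation (\ref{pair}) turns it into $[-\sqrt2u,0]$. This
merged amplitude splits at the next site according to the rule for $s=2$, so that
\begin{equation}
[u,u]\ \text{at}\ (n,t)\quad\longrightarrow\quad -[u,u]\ \text{at}\ (n+1,t+3).
\label{walk}
\end{equation}
This is already a compact breather with $v=1/3$.

A \emph{resting} pair has output $[iu,u]$. Now Eq.~(\ref{pair}) gives
\begin{equation}
[iu,u]\ \text{at}\ (n,t)\quad\longrightarrow\quad \mu\,[iu,u]\ \text{at}\ (n,t+2),
\qquad \mu=\frac{i-1}{\sqrt2}.
\label{rest}
\end{equation}
Since $\mu^8=1$, this is a compact breather with $v=0$.

The two kinds of pair differ by a factor $i$ in one member, and a bullet can supply this factor.
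Let
\begin{equation}
\beta=1+i\sqrt2,\qquad\bar\beta=1-i\sqrt2,\qquad|\beta|^2=3 .
\end{equation}
The rule for $s=4$ gives $(-\bar\beta,1)\mapsto[i,-i\beta]$. Thus the bullet is reflected intact,
and the member that it hit returns with amplitude $i$ instead of $-1$. Collisions of this kind can
stop a walking pair and restart a resting one.

\subsection{Moving discrete breathers}

Our first main result is the following.

\emph{Let $\theta=\pi/4$. For all integers $p,q$ with $0<3p<q$, the walk
(\ref{map}),(\ref{angle}) has a compact breather with $m=16p$ and $T=16q$. It has norm $S=10\kappa$
and occupies at most six sites at any time. Together with (\ref{walk}), (\ref{rest}) and
reflection, this gives a compact breather for every rational $|v|\le1/3$.}

We confine two bullets between a front pair and a rear pair. Timing a process by bouncing signals
is a standard device in cellular automata \cite{MT,DPST}. Here the complex amplitudes must also
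match in every collision, period after period.

Let $m$ be a positive even integer, let $w$ be a positive multiple of $8$, and put $T=3m+2w$. In
one period each pair will wait for $2w$ time steps and walk for $3m$ time steps. Table
\ref{events} lists the collisions of one period. Each row is an instance of (\ref{rules}), as one
checks with $i\beta=i-\sqrt2$ and $i\bar\beta=i+\sqrt2$. We repeat the table with all shifts by
integer multiples of $(m,T)$, and mark points of the next period by a superscript $+$.

\begin{table}[h]
\caption{The collisions in one period of the breather.}
\label{events}
\begin{ruledtabular}
\begin{tabular}{cccccl}
 & $(n,t)$ & $s$ & input & output & effect\\
\hline
$A$  & $(0,\,0)$            & 4 & $(-\bar\beta,\,1)$         & $[i,\,-i\beta]$             & front pair stops\\
$B$  & $(-w,\,w)$           & 6 & $(i\beta,\,-i\beta)$       & $[-\sqrt2\,i\beta,\,0]$     & bullets merge\\
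$B'$ & $(1-w,\,w+1)$        & 6 & $(-\sqrt2\,i\beta,\,0)$    & $[i\beta,\,i\beta]$         & bullets separate\\
$C$  & $(0,\,2w)$           & 4 & $(i\beta,\,-i)$            & $[-1,\,\bar\beta]$          & front pair restarts\\
$D$  & $(1-m-w,\,m+w+1)$    & 4 & $(i,\,i\beta)$             & $[-\bar\beta,\,-1]$         & rear pair stops\\
$E$  & $(-m,\,m+2w)$        & 6 & $(-\bar\beta,\,\bar\beta)$ & $[\sqrt2\,\bar\beta,\,0]$   & bullets merge\\
$E'$ & $(1-m,\,m+2w+1)$     & 6 & $(\sqrt2\,\bar\beta,\,0)$  & $[-\bar\beta,\,-\bar\beta]$ & bullets separate\\
$F$  & $(1-m-w,\,m+3w+1)$   & 4 & $(-1,\,-\bar\beta)$        & $[i\beta,\,i]$              & rear pair restarts\\
\end{tabular}
\end{ruledtabular}
\end{table}

The events $BB'$ and $EE'$ are the collision of equal bullets found in Ref.~\cite{MSSSS}. We have
to show that free motion joins the rows of the table, and that no further collisions occur.

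\emph{The bullets.} The eight bullet outputs reach the eight bullet inputs as follows:
\begin{equation}
\begin{array}{ccc|ccc}
\text{leftward}&\text{steps}&\text{amplitude}&\text{rightward}&\text{steps}&\text{amplitude}\\
\hline
A\to B  & w & -i\beta    & B'\to C   & w-1  & i\beta\\
B'\to D & m & i\beta     & D\to E    & w-1  & -\bar\beta\\
C\to E  & m & \bar\beta  & E'\to A^+ & 2m-1 & -\bar\beta\\
E'\to F & w & -\bar\beta & F\to B^+  & 2m-1 & i\beta
\end{array}
\label{flights}
\end{equation}
In each case the positions, times and amplitudes at both ends agree with Table \ref{events}.

\emph{The front pair.} It emits $[1,1]$ at $(1,-1)$. Its left member enters $A$ and returns with
amplitude $i$. At $(1,1)$ we therefore have $(i,1)\mapsto\mu[1,-i]$, which is a resting pair. By
(\ref{rest}) the output at $(1,2w-1)$ is $\mu^w[1,-i]=[1,-i]$. The left member enters $C$ with the
required amplitude $-i$ and returns with amplitude $-1$. The input at $(1,2w+1)$ is then $(-1,1)$,
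exactly as if a free pair $[1,1]$ had been emitted at $(1,2w-1)$. Applying (\ref{walk}) $m$ times
gives the output $(-1)^m[1,1]=[1,1]$ at $(1+m,T-1)$. This closes the period.

\emph{The rear pair.} Write $D=(n_0,t_0)$, so that $F=(n_0,t_0+2w)$. The pair emits $[i,i]$ at
$(n_0-1,t_0-1)$. Its right member enters $D$ and returns with amplitude $-1$. At $(n_0-1,t_0+1)$ we
have $(-i,-1)\mapsto\mu[-1,i]$, again a resting pair. The output at $(n_0-1,t_0+2w-1)$ is thus
$[-1,i]$. The right member enters $F$ with amplitude $-1$ and returns with amplitude $i$. The
next input of the pair is $(-i,i)$, as if a free pair $[i,i]$ had been emitted at
$(n_0-1,t_0+2w-1)$. Applying (\ref{walk}) $m$ times gives $[i,i]$ at $(n_0-1+m,t_0-1+T)$, as
required.

\emph{No other collisions.} Regard $ABB'CEE'A^+$ as the path of the right bullet and
$BB'DEE'FB^+$ as the path of the left bullet. Apart from the shared steps $BB'$ and $EE'$, these
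paths are the right and left boundaries of the parallelograms $B'CED$ and $E'A^+B^+F$. Hence the
bullets keep their order and meet only at $B,B',E,E'$.

While it rests, the front pair stays at $n\ge0$. At $\tau$ steps after $C$, with $0\le\tau\le3m$,
it lies at $n\ge\tau/3$. It therefore lies on or to the right of the broken line $ACA^+$. The right
bullet leaves both $A$ and $C$ to the left and turns once before returning, so it lies strictly to
the left of this line except at the three vertices. Similarly, the rear pair rests at $n\le n_0$,
and $\tau$ steps after $F$ it lies at $n\le n_0+\tau/3$. It lies on or to the left of $DFD^+$,
while the left bullet lies strictly to the right of that line except at the vertices.

All other amplitudes are zero. The field so defined satisfies (\ref{map}) at every point and has
the period $(m,T)$. Since $T$ is even, $\hat\psi$ has the same period. Two pairs and two bullets
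occupy at most six sites and have the rescaled norm $2+2+3+3=10$. The velocity is
\begin{equation}
v=\frac{m}{3m+2w}.
\label{velocity}
\end{equation}
The choice $m=16p$, $w=8(q-3p)$ gives $T=16q$, which completes the proof.

For example, $m=6$ and $w=8$ give $v=3/17$. The nonzero amplitudes at $t=0$ are
\begin{equation}
\hat\varphi_{-20}=(0,-i),\quad\hat\varphi_{-18}=(-i,0),\quad\hat\varphi_{-16}=(i\beta,0),\quad
\hat\varphi_{0}=(-\bar\beta,1),\quad\hat\varphi_{2}=(1,0).
\end{equation}
For $\lambda>0$ the whole family has $\lambda S=5\pi/2$. Its velocity is set by the internal
distances, in contrast with the law $v\propto\lambda S$ observed in Ref.~\cite{VFZF}.

\subsection{Other coin angles}

The Hadamard angle is not the only one that admits slow compact motion.

\emph{For a dense set of angles $\theta$, the walk (\ref{map}),(\ref{angle}) has a compact breather
of width at most $3$ with $v=1/3$. In particular, such angles occur arbitrarily close to the flat
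band point.}

Let $\gamma$ be real, put $c=\cos\gamma$, and measure amplitudes in units of $\sqrt\rho$ with
$\rho>0$. Consider the following steps, each of which holds if the coin has the angle shown:
\begin{equation}
\begin{array}{c|c|c|c}
(n,t)&\text{step}&S_n&\text{angle}\\
\hline
(0,0)&(1,c)\mapsto[-1,c]&\rho(1+c^2)&2\arctan c-\pi\\
(-1,1)&(0,c)\mapsto[c,0]&\rho c^2&\pi/2\\
(1,1)&(-1,0)\mapsto[-c,\sin\gamma]&\rho&\gamma\\
(0,2)&(c,\sin\gamma)\mapsto[1,0]&\rho&\gamma\\
(2,2)&(-c,0)\mapsto[0,c]&\rho c^2&\pi/2
\end{array}
\end{equation}
They reproduce the input $(1,c)$ at the point $(1,3)$. There are three conditions modulo $2\pi$,
\begin{equation}
\theta+\lambda\rho c^2\equiv\frac\pi2,\qquad
\theta+\lambda\rho\equiv\gamma,\qquad
\theta+\lambda\rho(1+c^2)\equiv2\arctan c-\pi .
\label{three}
\end{equation}
Define $h(\gamma)=3\pi/2+\gamma-2\arctan(\cos\gamma)$. Put $\theta=h(\gamma)$ and
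$\lambda\rho=\gamma-h(\gamma)+2\pi M$, where the integer $M$ has the sign of $\lambda$. Then the
second condition holds, and the third follows from the first. The first reads
\begin{equation}
h(\gamma)+\bigl(\gamma-h(\gamma)+2\pi M\bigr)\cos^2\gamma\equiv\pi/2\pmod{2\pi}.
\label{last}
\end{equation}
Fix any bounded open interval of $\gamma$. For large $|M|$ we have $\rho>0$ on it, and the
continuous left-hand side of (\ref{last}) varies by more than $2\pi$. The interval therefore
contains a solution. Since $h$ is continuous and maps $\mathbb R$ onto $\mathbb R$, the resulting
angles $\theta$ are dense.

\subsection{Flat band breathers}

We now keep $\theta$ fixed, for instance at $\pi/2$, and tune the nonlinearity instead:
\begin{equation}
\theta_n=\theta+\lambda S_n+f(S_n),\qquad f(0)=0 .
\label{corrected}
\end{equation}
The correction $f$ leaves the linear walk, and hence its bands, unchanged.

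\emph{For every $\theta$, $\lambda\ne0$ and $\varepsilon>0$ there is an entire function $f$, real
on the real axis, with $f(0)=0$ and $|f(z)|<\varepsilon$ for $|{\rm Im}\,z|\le1$, such that the walk
(\ref{map}),(\ref{corrected}) has a compact breather for every rational $|v|\le1$. The widths of
these breathers are bounded by a constant that depends only on $\varepsilon$.}

We prescribe the profiles and then find the nonlinearity, following the idea of the inverse method
of Flach, Zolotaryuk and Kladko \cite{FZK}. The additional task is to make one small correction
serve all velocities. Fix an integer $N\ge2$ with $12\pi e^2/N<\varepsilon$.

\emph{Profiles.} Let $v=p/q$ with $|p|<q$, and put $K=2q(N-1)+1$. Take numbers
$0<P_1<\dots<P_K$, and set $P_j=0$ for $j\le0$ and $P_j=P_K$ for $j\ge K$. With $j=qn-pt$, define
\begin{equation}
\hat\psi_n(t)=\Bigl(\sqrt{P_{j-q+p}-P_{j-2q}},\ \sqrt{P_j-P_{j-q+p}}\Bigr).
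\label{profile}
\end{equation}
This field satisfies (\ref{periodic}) with $(m,T)=(p,q)$. It solves (\ref{map}) if each point
$(n,t)$ emits
\begin{equation}
\bigl[\psi_{+,n+1}(t+1),\ \psi_{-,n-1}(t+1)\bigr]
=\Bigl[\sqrt{P_j-P_{j-q-p}},\ \sqrt{P_{j-q-p}-P_{j-2q}}\Bigr].
\label{output}
\end{equation}
Both vectors have the squared length
\begin{equation}
\sigma_j=P_j-P_{j-2q},
\label{sigma}
\end{equation}
which is nonzero exactly for $1\le j\le2qN$. Thus the field occupies $2N$ consecutive sites. For
these $j$, let $\vartheta_j$ be the polar angle of (\ref{profile}) minus that of (\ref{output}).
The coin with angle $\vartheta_j$ maps the first vector to the second. We therefore have a solution
whenever
\begin{equation}
\theta+\lambda\sigma_j+f(\sigma_j)\equiv\vartheta_j\pmod{2\pi},\qquad1\le j\le2qN .
\label{match}
\end{equation}
The angles $\vartheta_j$ depend continuously on $P$ and do not change when $P$ is rescaled.

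\emph{Small mismatch.} The indices $1,\dots,2qN$ fall into $2q$ residue classes modulo $2q$, each
with $N$ members. The sum of $\sigma_j$ over any class equals $P_K$. Conversely, take any real
numbers $\sigma_1,\dots,\sigma_{2qN}$ with equal class sums, and extend them by zero. Then
$P_j=\sigma_j+\sigma_{j-2q}+\cdots$ satisfies (\ref{sigma}), vanishes for $j\le0$ and is constant
for $j\ge K$.

Start from $P^0_j=2^j-1$ for $0\le j\le K$, with associated values $\sigma_j^0$ and $\vartheta_j^0$.
The number $\sigma_j^0$ is the sum of $2^{i-1}$ over all $i$ with $j-2q<i\le j$ and $1\le i\le K$.
Since $K>2q$, these index sets are different for different $j$. Hence
$\sigma^0_1,\dots,\sigma^0_{2qN}$ are distinct.

For a large number $\Lambda$, choose $\eta_j\in[0,2\pi)$ with
\begin{equation}
\theta+\lambda\Lambda\sigma_j^0+\eta_j\equiv\vartheta_j^0\pmod{2\pi}.
\label{eta}
\end{equation}
In each class, change one $\eta_j$ by a multiple of $2\pi$ so that the class sum has modulus at most
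$\pi$. Then subtract the class mean from every member. The new $\eta_j$ have zero class sums, are
bounded independently of $\Lambda$, and satisfy (\ref{eta}) up to an error of at most $\pi/N$.

The numbers $\sigma_j=\Lambda\sigma_j^0+\eta_j/\lambda$ have equal class sums. They define a
sequence $P$ with $P/\Lambda\to P^0$ as $\Lambda\to\infty$. For large $\Lambda$ we thus have
$0<P_1<\dots<P_K$ and $|\vartheta_j-\vartheta_j^0|\le\pi/N$. So (\ref{match}) is met by prescribing
values $f(\sigma_j)$ of modulus at most $2\pi/N$. For large $\Lambda$ the $\sigma_j$ are also at
least a unit distance apart, and they all exceed any given bound.

\emph{One function for all velocities.} Put $x_0=0$. Choose $x_1\ge1$ with
$\theta+\lambda x_1\in2\pi\mathbb Z$, and prescribe $f(x_0)=f(x_1)=0$. This provides bullets with
$v=\pm1$. Next enumerate the rationals with $|v|<1$. Carry out the above construction for each in
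turn, with $\Lambda$ so large that the new $\sigma_j$ exceed all earlier nodes by at least one. We
obtain conditions
\begin{equation}
f(x_i)=y_i,\qquad x_{i+1}-x_i\ge1,\qquad|y_i|\le2\pi/N,\qquad i=0,1,2,\dots
\label{nodes}
\end{equation}
We solve them with
\begin{equation}
f(z)=\sum_{i\ge0}c_i\,e^{-2(z-x_i)^2}.
\label{gauss}
\end{equation}
On bounded real sequences, the matrix $e^{-2(x_i-x_j)^2}$ differs from the identity by an operator
of norm at most $2\sum_{k\ge1}e^{-2k^2}<1/2$. Hence (\ref{nodes}) has a real solution with
$|c_i|\le4\pi/N$. The series (\ref{gauss}) converges locally uniformly in $\mathbb C$, and for
$|{\rm Im}\,z|\le1$
\begin{equation}
|f(z)|\le\frac{4\pi}{N}\,e^2\cdot2\sum_{k\ge0}e^{-2k^2}<\frac{12\pi e^2}{N}<\varepsilon .
\end{equation}
This proves the statement, with the width bound $2N$. By Cauchy's estimates the derivatives of $f$
are small as well: $|f^{(k)}|\le k!\,\varepsilon$ on the real axis.

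\subsection{Admissible velocities}

The Hadamard family has a fixed norm and unbounded widths. The flat band family has bounded widths
and unbounded norms. Both have only rational velocities. We now show that no family with
infinitely many velocities can be bounded in both respects, and that rationality is necessary. No
periodicity of the solution is assumed.

\emph{Let $\theta_n=\Theta(S_n)$ with $\Theta$ real analytic on $\mathbb R$. For each $W$ and
$S_{\max}$ there is a finite set $V$ of rational numbers with the following property. If a nonzero
solution has width at most $W$ and norm at most $S_{\max}$, then for some $v\in V$ its support stays
within a bounded distance of $n=vt$ for all $t\ge0$.}

We use Frisch's theorem \cite{Frisch}: the germs of real analytic functions along a compact
semianalytic subset of $\mathbb R^d$, such as a closed ball, form a Noetherian ring.

Let $\mathcal E\cong\mathbb R^{4W}$ be the space of states supported on the sites $1,\dots,W$, and
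let $\mathcal B\subset\mathcal E$ be the ball $S\le S_{\max}$. Call a subset of $\mathcal B$ a
\emph{zero set} if it consists of the common zeros in $\mathcal B$ of a family of real analytic
functions on $\mathcal E$. Finite unions and intersections of zero sets are zero sets. A decreasing
sequence of zero sets becomes constant, because the ideals of germs that vanish on them increase.
It follows that each zero set is a finite union of irreducible ones, that is, of zero sets that
are not the union of two smaller zero sets. Indeed, a minimal counterexample would be reducible,
and its two parts would both be such finite unions.

For integers $|d|\le W$ put $\Phi_d=\mathcal T^d\mathcal U$. For $x\in\mathcal E$ the state
$\Phi_dx$ is supported on a fixed finite set of sites, and its components are real analytic in $x$.
If $Z$ is a zero set, then so is $\{x\in\mathcal B:\Phi_dx\in Z\}$. To see this, require that the
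components of $\Phi_dx$ outside $1,\dots,W$ vanish, and insert the remaining components into the
equations of $Z$. The bound on the norm of $\Phi_dx$ is automatic, since $S$ is conserved.

Now define
\begin{equation}
X_0=\mathcal B,\qquad
X_{k+1}=\bigcup_{|d|\le W}\{x\in\mathcal B:\Phi_dx\in X_k\}.
\label{chain}
\end{equation}
By induction these are decreasing zero sets, so $X_k=X$ for all large $k$. Write
$X=Y_1\cup\dots\cup Y_J$ with irreducible $Y_i$. By (\ref{chain}), each $Y_i$ is covered by the
finitely many zero sets $\{x\in\mathcal B:\Phi_dx\in Y_j\}$. Being irreducible, it lies in one of
them. We can therefore fix an integer $d(i)$ and an index $\nu(i)$ with
\begin{equation}
\Phi_{d(i)}Y_i\subset Y_{\nu(i)},\qquad i=1,\dots,J .
\label{graph}
\end{equation}

Consider a solution as in the statement, translated so that its leftmost occupied site at $t=0$ is
$n=1$. The leftmost occupied site moves by at most $W$ in one step. The initial state therefore
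belongs to every $X_k$, and hence to some $Y_i$. Iterating (\ref{graph}), we find that the support
at time $t$ lies in the sites $\Delta_t+1,\dots,\Delta_t+W$, where
\begin{equation}
\Delta_t=d(i)+d(\nu(i))+\dots+d(\nu^{t-1}(i)).
\end{equation}
The sequence $\nu^t(i)$ takes finitely many values and so ends in a cycle. Thus $\Delta_t=vt+O(1)$,
where $v$ is the mean of $d$ over that cycle. These finitely many rational means form the set $V$,
and the proof is complete.

For the corrected walk (\ref{corrected}) constructed above, the velocities of solutions of bounded
width are therefore exactly the rational numbers with $|v|\le1$. For the uncorrected Hadamard
walk, a velocity $|v|\le1/3$ belongs to such a solution if and only if it is rational. The
result also applies to the flat band walk of Ref.~\cite{VFZF}. If that walk has exact breathers with
irrational velocities, they cannot be compact.

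\section{Conclusions}

Nonlinear DTQWs support exactly compact breathers with a dense set of velocities. At the Hadamard
angle they exist in closed form for all rational $|v|\le1/3$, although the linear bands are
dispersive. Lossless motion therefore does not require a flat band. In our solutions it comes from
the nonlinear coin, which totally reflects the outermost amplitudes at the right moments. In a flat
band walk, an arbitrarily small analytic correction of the nonlinearity yields every rational
velocity up to the speed of a bullet. No analytic nonlinearity allows a larger set of velocities
for compact solutions.

The solutions are finely tuned, and we make no claim about their stability. They are different
from the small-norm breathers observed in Ref.~\cite{VFZF}, whose existence we have not addressed.
We have not decided whether the uncorrected walk has compact breathers with $1/3<|v|<1$ at
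$\theta=\pi/4$, or with $0<|v|<1$ exactly at $\theta=\pi/2$.

\end{document}
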